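\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Loewner trace without martingales]{Loewner trace without martingales: sub-Gaussian drivers and the sharp threshold $\kappa=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friz and Shekhar proved existence of Loewner trace for drivers whose time reversal is a semimartingale with diffusivity at most $\kappa<2$ and a suitable finite-energy drift. We remove the semimartingale hypothesis. It is enough that integrals of deterministic functions against the driver are sub-Gaussian with parameter $\kappa<2$, and the trace is then a simple H\"older curve. The threshold is exact: at $\kappa=2$ the trace can fail almost surely. The full admissible range is also found when an arbitrary $1/2$-H\"older path is added. Applications include reflected Brownian motion and other Lipschitz functions of Brownian motion. Even for Gaussian drivers some restriction is needed, as we show by a counterexample at $\kappa=8$.
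\end{abstract}

\maketitle

\section{Introduction}

A continuous real path $U$ with $U_0=0$ determines, through Loewner's equation
\[
\dot g_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z,
\]
conformal maps $g_t:H_t\to\HH$ and hulls $K_t=\HH\setminus H_t$. One says that $U$ \emph{has a trace} if there is a continuous curve $\gamma$ such that $H_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$ for each $t$. Brownian motion $\sqrt\kappa B$ almost surely has a trace, by Rohde and Schramm \cite{RS} for $\kappa\ne8$ and by Lawler, Schramm and Werner \cite{LSW} for $\kappa=8$. On the deterministic side, Lind \cite{Lind}, sharpening a theorem of Marshall and Rohde \cite{MR}, showed that drivers of $1/2$-H\"older norm less than $4$ have a simple trace. Write $f_t=g_t^{-1}$ and $\hat f_t(z)=f_t(z+U_t)$. The basic criterion is the following.

\begin{theorem}[{\cite[Theorem 4.1]{RS}}]\label{thm:RS}
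If $\gamma_t=\lim_{y\downarrow0}\hat f_t(iy)$ exists for all $t$ and is continuous in $t$, then $\gamma$ is the trace of $U$, and each $f_t$ extends continuously to $\overline\HH$.
\end{theorem}

Friz and Shekhar \cite{FS} verified this criterion for drivers whose time reversals are semimartingales with diffusivity at most $\kappa<2$, and whose drifts have energy with enough exponential moments. Margarint, Shekhar and Yuan \cite{MSY} extended this to forward and backward semimartingales with finite-energy drift and diffusivity in a compact interval not containing $8$. L\'evy drivers are treated by Peltola and Schreuder \cite{PS}. All these proofs use stochastic calculus. It was suggested in \cite{FS} that concentration of measure might replace martingale methods, and also that the restriction $\kappa<2$ is technical. We show that the simplest concentration hypothesis, on linear functionals only, is sufficient, and that under this hypothesis $2$ is the true threshold.

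We begin with the deterministic estimate behind this number. Let $\mathcal H_t$ be the space of absolutely continuous paths $h$ with $h_0=0$ and $\|h\|_t^2=\int_0^t\dot h_s^2\,ds<\infty$. The next bound appears in \cite{FS} with $\frac14$ in place of $\frac18$.

\begin{theorem}\label{thm:CM}
If $U\in\mathcal H_t$, then $|\hat f_t'(iy)|\le\exp(\frac18\|U\|_t^2)$ for all $y>0$. No bound $C\exp(c\|U\|_t^2)$ with $c<\frac18$ holds.
\end{theorem}

Heuristically, a derivative of size $1/y$ thus costs energy $8\log(1/y)$, hence probability $y^{4/\kappa}$, and there are $y^{-2}$ times to examine. Our drivers have infinite energy, so the actual proof has to proceed differently.

Write $|\varphi|_2$ for the $L^2$-norm. Call a continuous process $V$ on $[0,T]$ with $V_0=0$ \emph{$\kappa$-sub-Gaussian} if, for some $C_V<\infty$,
\begin{equation}\label{eq:SG}
\EE\exp\Bigl(\int_0^T\varphi\,dV\Bigr)\le C_V\exp\Bigl(\frac\kappa2|\varphi|_2^2\Bigr)
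\quad\text{for all deterministic step functions }\varphi .
\end{equation}
This involves neither a filtration nor a quadratic variation. For a path $W$ put
\[
\|W\|_{\loc}=\lim_{\delta\downarrow0}\ \sup_{0<t-s<\delta}\frac{|W_t-W_s|}{\sqrt{t-s}},
\]
which vanishes on $\mathcal H_T$. Our main result also allows for an independent Brownian component.

\begin{theorem}\label{thm:main}
Let $V$ be $\kappa$-sub-Gaussian, let $B$ be an independent Brownian motion, and let $\lambda,L\ge0$ satisfy
\begin{equation}\label{eq:cond}
L+\sqrt{8(\lambda+\kappa)}<2\sqrt{4+\lambda}.
\end{equation}
There is $\theta=\theta(\kappa,\lambda,L)>0$ such that the following holds almost surely, simultaneously for all continuous $W$ with $W_0=0$ and $\|W\|_{\loc}\le L$. The driver
\[
U=\sqrt\lambda B+V+W
\]
satisfies $\sup_{t\le T}|\hat f_t'(iy)|=O(y^{\theta-1})$ as $y\downarrow0$, and it has a simple, H\"older continuous trace with $\gamma(0,T]\subset\HH$.
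\end{theorem}

For $\lambda=0$ the condition reads $L+\sqrt{8\kappa}<4$, and for $\lambda=L=0$ it reads $\kappa<2$. This is the whole range: the conclusion fails already on its boundary.

\begin{theorem}\label{thm:sharp}
There is a $2$-sub-Gaussian process $S$, with $C_S=1$, which almost surely has $1/2$-H\"older norm at most $4$ and has no trace. Whenever $L+\sqrt{8\kappa}\ge4$, it can be written as $S=V+W$ with $V$ $\kappa$-sub-Gaussian and $\|W\|_{\loc}\le L$.
\end{theorem}

The process $S$ is not Gaussian. Since SLE$_\kappa$ has a trace for every $\kappa$, one may hope that Gaussian drivers need no restriction on $\kappa$. This is false too.

\begin{theorem}\label{thm:gauss}
There is a centred continuous Gaussian process $U$ with $\operatorname{Var}\int\varphi\,dU\le8|\varphi|_2^2$ for all step functions $\varphi$ which, with probability at least $1/2$, has no trace.
\end{theorem}

\begin{remark}
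A continuous local martingale $N$ with $d[N]\le\kappa\,dt$ satisfies \eqref{eq:SG}, and \eqref{eq:SG} is invariant under time reversal. So Theorem \ref{thm:main} contains the existence theorems of \cite{FS}, and the drift need be neither adapted nor integrable. For $\kappa=\lambda=0$ it gives Lind's range $L<4$. For $\kappa=L=0$ it gives the simple trace of SLE$_\lambda$, $\lambda<4$.
\end{remark}

\begin{remark}
We do not claim that \eqref{eq:cond} is optimal when $\lambda>0$. The threshold within the class of Gaussian drivers lies in $[2,8]$ by Theorems \ref{thm:main} and \ref{thm:gauss}, and we do not determine it. For semimartingales with finite-energy drift, the range in \cite{MSY} is larger than ours. Theorem \ref{thm:sharp} shows that this larger range cannot follow from \eqref{eq:SG} alone.
\end{remark}

\begin{example}[\textbf{Gaussian drivers}]
Let $U$ be centred, continuous and Gaussian, with
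\[
a|\varphi|_2^2\le\operatorname{Var}\int\varphi\,dU\le b|\varphi|_2^2,\qquad a\ge0,\quad 2b-a<4 .
\]
In law $U=\sqrt aB+V$, with $V$ independent of $B$ and $(b-a)$-sub-Gaussian. Hence $U$ has a simple trace. No regularity of the covariance is needed.
\end{example}

\begin{example}[\textbf{Random series, conditional expectations}]
Let $\kappa<2$. Replace the Gaussian coefficients in the L\'evy--Ciesielski series of $\sqrt\kappa B$ by independent symmetric signs. The result satisfies \eqref{eq:SG} because $\cosh x\le e^{x^2/2}$. By Jensen's inequality, so does $t\mapsto\EE[\sqrt\kappa B_t\mid\mathcal G]$ for any $\sigma$-field $\mathcal G$. Both drivers have a simple trace.
\end{example}

\begin{corollary}\label{cor:F}
Let $B$ be a Brownian motion in $\RR^d$. Let $F:[0,T]\times\RR^d\to\RR$ be locally Lipschitz, with $F(0,0)=0$ and $|\nabla_xF|^2\le\kappa<2$ a.e. Then $U_t=F(t,B_t)$ almost surely has a simple trace.
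\end{corollary}

The corresponding result in \cite{FS} assumes $F\in C^{1,2}$ and an exponential moment condition involving the second derivative.

\begin{example}[\textbf{Reflected Brownian motion}]
The driver $|B_t|$, whose drift is a local time, has a simple trace. For every $\alpha>1$ the same holds for $|B_t|^\alpha$ before $\alpha|B_t|^{\alpha-1}$ reaches $\sqrt2$. Motivated by a question of Sep\'ulveda, these drivers were treated in \cite{MSY} for $\alpha>3/2$.
\end{example}

\section{Exact formulas for $f'$}

We use the reverse flow in the notation of \cite{FS}. Fix $t$ and put $\beta_s=U_t-U_{t-s}$. For $z=x+iy\in\HH$ and $0\le s\le t$ let
\[
Z_s=Z_s^t(z)=X_s+iY_s=g_{t-s}(\hat f_t(z))-U_{t-s}.
\]
Then $\hat f_t=\hat f_{t-s}\circ Z^t_s$, $Z_0=z$ and $dZ_s=d\beta_s-2Z_s^{-1}ds$. In real terms,
\[
dX_s=d\beta_s-\dot G_s\,ds,\qquad \dot G_s=\frac{2X_s}{|Z_s|^2},\qquad \dot Y_s=\frac{2Y_s}{|Z_s|^2}.
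\]
The quantity to be estimated is
\[
\Lambda_s=\Lambda^t_s(z)=\int_0^s\frac{4Y_r^2}{|Z_r|^4}\,dr .
\]
It is increasing in $s$, additive along the flow, and invariant under Brownian scaling. The following facts are standard.

\begin{lemma}\label{lem:flow}
\begin{enumerate}
\item[(i)] $y|Z_s'(z)|=Y_se^{-\Lambda_s}$.
\item[(ii)] $y^2\le Y_s^2\le y^2+4s$, and $\log(Y_s/Y_r)=\int_r^s2|Z|^{-2}\ge\frac12\int_r^s\dot G^2$ for $r\le s$.
\item[(iii)] If $x=0$, then $|X_s|\le\osc(\beta;[0,s])$.
\item[(iv)] The map $z\mapsto\Lambda_s(z)$ is Lipschitz in the hyperbolic metric, with a universal constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is read off from the equations. Differentiation in $z$ gives
\begin{equation}\label{eq:der}
\log Z_s'=\int_0^s\frac{2}{Z_r^2}\,dr,\qquad \log|Z_s'|=\int_0^s\frac{2(X_r^2-Y_r^2)}{|Z_r|^4}\,dr,
\end{equation}
and (i) follows. For (iii), note that after the last zero of $X$ before $s$ the drift has the sign opposite to $X_s$. For (iv), $\log(y|Z_s'|)$ is Lipschitz by Koebe's distortion theorem, and $\log Y_s$ is Lipschitz by Harnack's inequality.
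\end{proof}

\section{A deterministic estimate on $f'$}

In this section $\beta$ is any continuous path on $[0,e^n]$ with $\beta_0=0$, and $Z_0=i$. We show that if $\Lambda_{e^n}$ is small, then $Z$ essentially follows the real Loewner flow, with few changes of sign. This confines $\beta$ to a small family of convex sets. The real flow also plays the central role in \cite{MR,Lind}.

For an interval $I$ let
\[
M(\beta;I)=\sup_{l\ge0}\ \max_J\frac{|\beta(J)|}{\sqrt{(l+1)|J|}},
\]
where $J$ runs over the $2^l$ dyadic subintervals of $I$ of generation $l$, and $\beta(J)$ is the increment over $J$. An interval $[r,s]\subset I$ decomposes into at most two dyadic intervals of each generation, none longer than $s-r$. Hence
\begin{equation}\label{eq:chain}
|\beta_s-\beta_r|\le C\,M(\beta;I)\sqrt{(s-r)\log\frac{e|I|}{s-r}} .
\end{equation}
Put $I_0=[0,1]$, $I_j=[e^{j-1},e^j]$ for $1\le j\le n$, and $M_j=M(\beta;I_j)$.

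Let $0<\eta<1/2$. An \emph{$\eta$-pattern} $\pi$ consists of integers $0\le a_1<b_1<a_2<\dots<b_k\le n$, signs $\sigma_1,\dots,\sigma_k$ and positive integers $m_1,\dots,m_k$, such that
\[
\sum_i(b_i-a_i)\ge(1-\eta)n,\qquad\sum_im_i\le\eta n .
\]
Let $\mathcal C_\pi$ be the set of $\beta$ for which each of the $k$ equations
\begin{equation}\label{eq:R}
R_s=m_ie^{a_i/2}+\sigma_i(\beta_s-\beta_{e^{a_i}})-\int_{e^{a_i}}^s\frac{2-\eta}{R_r}\,dr,\qquad e^{a_i}\le s\le e^{b_i},
\end{equation}
has a positive solution. A \emph{subsolution} is a positive continuous function satisfying \eqref{eq:R} with $\le$ in place of $=$.

\begin{lemma}\label{lem:convex}
If \eqref{eq:R} has a subsolution, it has a positive solution. The set $\mathcal C_\pi$ is nonempty, convex, and open in the uniform topology.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:R} is increasing in $R$. So the Picard iterates of a subsolution increase. They are bounded above, and their limit is a solution. Since $1/R$ is convex, a convex combination of solutions is a subsolution for the same combination of drivers. Openness is continuous dependence for an ODE away from its singularity. Finally, $R$ is constant for a suitable piecewise linear $\beta$.
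\end{proof}

\begin{lemma}\label{lem:flip}
For $H\ge1$ there is $c=c(H,\eta)>0$ with the following property. Let $j\ge1$, and suppose that $M_j\le H$, that $\log(Y_{e^j}/Y_{e^{j-1}})\le H$, and that $\eta|X_r|\le Y_r$ for some $r\in I_j$. Then $\Lambda_{e^j}-\Lambda_{e^{j-1}}\ge c$.
\end{lemma}

\begin{proof}
Rescale so that $I_j=[1,e]$. Then $Y_e\le4$. Let $s\in[1,e]$ and $u=|s-r|$. Lemma \ref{lem:flow}(ii) and Cauchy--Schwarz give $|\int_r^s\dot G|\le\sqrt{2Hu}$. Together with \eqref{eq:chain}, this yields
\[
|Z_s|^2\le D\bigl(Y_e^2+u\log(6/u)\bigr),\qquad D=D(H,\eta).
\]
At least one side of $r$ in $[1,e]$ has length $1/2$ or more, so
\[
H\ge\int_1^e\frac{2\,ds}{|Z_s|^2}\ge\frac2D\int_0^{1/2}\frac{du}{Y_e^2+u\log(6/u)} .
\]
The last integral tends to infinity as $Y_e\to0$. Hence $Y_e\ge c_1(H,\eta)>0$. On $[1,e]$ we now have $Y\ge c_1e^{-H}$ and $|Z|^2\le19D$, which bounds $\int_1^e4Y^2|Z|^{-4}$ from below.
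\end{proof}

\begin{theorem}\label{thm:path}
For $K\ge1$ and $0<\eta<1/2$ there are $\epsilon\in(0,1)$ and $n_0$ with the following property. If $n\ge n_0$ and $\sum_{j=0}^nM_j^2\le Kn$, then either $\Lambda_{e^n}\ge\epsilon n$, or $\beta\in\mathcal C_\pi$ for some $\eta$-pattern $\pi$.
\end{theorem}

\begin{proof}
Suppose $\Lambda_{e^n}<\epsilon n$. Call $j\in\{1,\dots,n\}$ \emph{bad} if $\eta|X|\le Y$ somewhere on $I_j$. For $n\ge2$ we have $\log Y_{e^n}\le n$. So by Lemma \ref{lem:flip} the number of bad indices is at most
\[
\Bigl(\frac K{H^2}+\frac1H+\frac{\epsilon}{c(H,\eta)}\Bigr)n .
\]
Given $\zeta\in(0,\eta)$, choose $H$ and then $\epsilon$ so that this is at most $\zeta n$. The intervals $I_j$, $j\ge1$, which are not bad merge into maximal intervals $[e^{a_i},e^{b_i}]$, $1\le i\le k$. They satisfy $\sum(b_i-a_i)\ge(1-\eta)n$, and $k\le2\zeta n$ for large $n$. On the $i$-th of them $X$ has a constant sign $\sigma_i$.

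By Lemma \ref{lem:flow}(iii) and \eqref{eq:chain},
\[
\xi_a:=e^{-a/2}|X_{e^a}|\le C\sum_{j\le a}e^{-(a-j)/2}M_j .
\]
Young's convolution inequality gives $\sum_{a=0}^n\xi_a^2\le CKn$. Put $m_i=\lfloor\xi_{a_i}\rfloor+1$. Then $\sum m_i\le k+\sqrt{CKnk}\le\eta n$, provided $\zeta$ was chosen small enough. So we have an $\eta$-pattern. On $[e^{a_i},e^{b_i}]$,
\[
\sigma_i\dot G=\frac{2|X|}{|Z|^2}\ge\frac{2}{(1+\eta^2)|X|}\ge\frac{2-\eta}{|X|}.
\]
Thus $|X|$ is a subsolution of \eqref{eq:R}, and Lemma \ref{lem:convex} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By scaling we take $T=1$. After increasing $\kappa$ and $L$ slightly, we may assume $\kappa>0$ and consider only $W$ with $\|W\|_{\loc}<L$. Note that \eqref{eq:cond} forces $L<4$. Put $\nu=\lambda+\kappa$.

By Riemann sums and Fatou's lemma, \eqref{eq:SG} extends to $\varphi$ of bounded variation. Markov's inequality then gives
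\begin{equation}\label{eq:tail}
\PP\Bigl(\int\varphi\,dV\ge x\Bigr)\le C_V\exp\Bigl(-\frac{x^2}{2\kappa|\varphi|_2^2}\Bigr),\qquad x\ge0 .
\end{equation}
In the next two lemmas, $\beta=\sqrt\lambda B+V$, with $B$ and $V$ as in the theorem but defined on $[0,e^n]$. In particular $\beta$ is $\nu$-sub-Gaussian with constant $C_V$.

\begin{lemma}\label{lem:mod}
There is $K=K(\nu)$ such that $\PP(\sum_{j=0}^nM_j^2>Kn)\le C_Ve^{-3n}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Choose an integer $k_0\ge1$ with $\sum_{k\ge k_0}\sum_{l\ge0}2^{l+1}e^{-k^2(l+1)/(4\nu)}\le1$. Suppose $\sum M_j^2>Kn$. For each $j$ with $M_j>k_0$ put $k_j=\lceil M_j\rceil-1\ge\max(k_0,M_j/2)$. If $M_j=\infty$, take any sufficiently large $k_j$. Then $\sum k_j^2\ge(K-2k_0^2)n/4$.

For each such $j$ there are a sign and a dyadic interval $J_j\subset I_j$, of some generation $l_j$, with $\pm\beta(J_j)\ge k_j\sqrt{(l_j+1)|J_j|}$. The step function
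\[
\varphi=\sum_j\pm k_j\sqrt{(l_j+1)/|J_j|}\;1_{J_j}
\]
satisfies $\int\varphi\,d\beta\ge|\varphi|_2^2=\sum k_j^2(l_j+1)$. For a fixed $\varphi$ this has probability at most $C_Ve^{-|\varphi|_2^2/(2\nu)}$. By the choice of $k_0$, the sum of $e^{-|\varphi|_2^2/(4\nu)}$ over all $\varphi$ of this form is at most $2^{n+1}$. The probability in question is therefore at most $C_V2^{n+1}e^{-(K-2k_0^2)n/(16\nu)}$. Take $K$ large.
\end{proof}

Let $\Phi$ be the standard normal distribution function. We use three known facts.
\begin{itemize}
\item \emph{Ehrhard's inequality} (\cite{Ehr}, \cite[Section 4.2]{Bog}). For an open convex set $\mathcal C$ of paths, $v\mapsto\Phi^{-1}(\PP(B+v\in\mathcal C))$ is concave on path space.
\item \emph{The shift inequality} \cite{KL}. For a Borel set $\mathcal C$ and $h$ of finite energy,
\[
\Phi^{-1}(\PP(B+h\in\mathcal C))\ge\Phi^{-1}(\PP(B\in\mathcal C))-\|h\|.
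\]
\item \emph{Bessel hitting times} \cite{GY}. A Bessel process of dimension $2-2\mu$, $\mu>0$, started at $x>0$, hits $0$ at a time distributed as $x^2/(2\Gamma_\mu)$. Here $\Gamma_\mu$ is a gamma variable of shape $\mu$.
\end{itemize}
For a pattern $\pi$ put
\[
\varphi_\pi(s)=\sum_i\sigma_is^{-1/2}1_{[e^{a_i},e^{b_i}]}(s),\qquad A_\pi(s)=\frac L2\int_0^s\varphi_\pi .
\]
Then $|\varphi_\pi|_2^2\le n$ and $\|A_\pi\|\le L\sqrt n/2$.

\begin{lemma}\label{lem:pattern}
Let $L/2<q<\sqrt{4+\lambda}$. If $\eta$ is small and $n$ is large, depending only on $q$ and $\lambda$, then every $\eta$-pattern satisfies
\[
\PP(\beta+A_\pi\in\mathcal C_\pi)\le C_V\exp\Bigl(-\frac{(q-L/2)^2}{2\nu}\,n\Bigr).
\]
\end{lemma}

\begin{proof}
Let $v\in\mathcal C_\pi$, and let $R$ solve \eqref{eq:R} with driver $v$. Integration by parts and the inequality between arithmetic and geometric means give
\begin{equation}\label{eq:half}
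\int\varphi_\pi\,dv\ge\sum_i\Bigl(-m_i+\int_{e^{a_i}}^{e^{b_i}}\Bigl(\frac{R_s}{2s^{3/2}}+\frac{2-\eta}{R_ss^{1/2}}\Bigr)ds\Bigr)
\ge\bigl((1-\eta)\sqrt{4-2\eta}-\eta\bigr)n .
\end{equation}
If $\lambda=0$, then $q<2$, and the right side is at least $qn$ for small $\eta$. Since $\int\varphi_\pi\,dA_\pi\le Ln/2$, the claim follows from \eqref{eq:tail}.

Now let $\lambda>0$. With driver $\sqrt\lambda B$, the $k$ processes $R/\sqrt\lambda$ are independent Bessel processes with $\mu=\frac12+\frac{2-\eta}\lambda$. We have $\PP(\Gamma_\mu<x)\le x^\mu/\Gamma(\mu+1)$ and $e^{b_i}-e^{a_i}\ge e^{b_i}/2$. So, with constants depending only on $\lambda$,
\[
\PP(\sqrt\lambda B\in\mathcal C_\pi)\le\prod_iCm_i^{2\mu}e^{-\mu(b_i-a_i)}\le e^{-(\mu(1-\eta)-C'\eta)n}\le\Phi\bigl(-q\sqrt{n/\lambda}\bigr).
\]
The last inequality holds for small $\eta$ and large $n$, because $2\lambda\mu\to4+\lambda>q^2$ as $\eta\to0$.

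On the Banach space of continuous paths started at $0$ define
\[
\Psi(v)=\sqrt\lambda\,\Phi^{-1}\bigl(\PP(\sqrt\lambda B+v\in\mathcal C_\pi)\bigr).
\]
We have just shown that $\Psi(0)\le-q\sqrt n$. The set $\mathcal C_\pi$ contains a ball, and by \eqref{eq:half} it lies in a half-space. Hence $\Psi$ is finite and locally bounded below. It is concave by Ehrhard's inequality, so it has a continuous supergradient at $0$. That is, for some deterministic $\psi$ of bounded variation,
\[
\Psi(v)\le\Psi(0)+\int\psi\,dv\qquad\text{for all }v .
\]
The shift inequality gives $\int\psi\,dh\ge-\|h\|$ for all $h$ of finite energy, so $|\psi|_2\le1$. Let $N$ be a standard normal variable independent of $V$. Conditioning on $V$, we obtain
\[
\PP(\beta+A_\pi\in\mathcal C_\pi)=\EE\,\Phi\Bigl(\frac{\Psi(V+A_\pi)}{\sqrt\lambda}\Bigr)
\le\PP\Bigl(\sqrt\lambda N+\int\psi\,dV\ge(q-L/2)\sqrt n\Bigr).
\]
The variable $\sqrt\lambda N+\int\psi\,dV$ has moment generating function at most $C_Ve^{\nu x^2/2}$. Markov's inequality completes the proof.
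\end{proof}

We now prove the theorem. By \eqref{eq:cond} there are $q$ as in Lemma \ref{lem:pattern} and $\delta\in(0,1)$ with $(q-L/2)^2\ge2\nu(1+3\delta)$. A pattern is determined by its at most $\eta n$ omitted intervals $I_j$, its signs, and the numbers $m_i$. So there are at most $4^{\eta n}\sum_{i\le\eta n}\binom ni$ patterns. Fix $\eta$ so small that this is at most $e^{\delta n}$ and that Lemma \ref{lem:pattern} applies. Put
\begin{equation}\label{eq:grid}
y_n=e^{-(1+\delta)n/2},\qquad r_n=y_n^2e^n=e^{-\delta n},\qquad\mathcal T_n=y_n^2\mathbb Z\cap[r_n,1].
\end{equation}
For a path $u$ and $t\in\mathcal T_n$ let $u^{n,t}_s=(u_t-u_{t-y_n^2s})/y_n$, $0\le s\le e^n$. This operation preserves Brownian motion, and it preserves \eqref{eq:SG} with the same constants.

Let $\beta^{n,t}=(\sqrt\lambda B+V)^{n,t}$. We have $|\mathcal T_n|\le e^{(1+\delta)n}$. By the two lemmas and Borel--Cantelli, almost surely, for all large $n$ and all $t\in\mathcal T_n$,
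\begin{equation}\label{eq:good}
\sum_{j=0}^nM(\beta^{n,t};I_j)^2\le Kn,\qquad\beta^{n,t}+A_\pi\notin\mathcal C_\pi\ \text{ for every $\eta$-pattern }\pi .
\end{equation}
Also $M(\sqrt\lambda B+V;[0,1])<\infty$ almost surely, by the Gaussian tail bound and Borel--Cantelli. None of this involves $W$, and the rest of the proof is deterministic.

Let $\|W\|_{\loc}<L$. For large $n$, every $W^{n,t}$ has $1/2$-H\"older norm at most $L<4$. Hence $\sum_jM(U^{n,t};I_j)^2\le(2K+64)n$. Suppose that $U^{n,t}\in\mathcal C_{\pi'}$ for some $(\eta/5)$-pattern $\pi'$. Replacing each $m_i$ by $5m_i\ge m_i+L$ gives an $\eta$-pattern $\pi$. On $[e^{a_i},e^{b_i}]$,
\[
\sigma_i(W^{n,t}_s-W^{n,t}_{e^{a_i}})\le L\sqrt s=Le^{a_i/2}+\sigma_i\bigl(A_\pi(s)-A_\pi(e^{a_i})\bigr).
\]
So the solutions for $\pi'$ with driver $U^{n,t}$ are subsolutions for $\pi$ with driver $\beta^{n,t}+A_\pi$. By Lemma \ref{lem:convex} this contradicts \eqref{eq:good}.

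Theorem \ref{thm:path} and scaling now give $\epsilon=\epsilon(\kappa,\lambda,L)>0$ with
\begin{equation}\label{eq:loss}
\Lambda^t_{r_n}(iy_n)\ge\epsilon n\qquad\text{for all large $n$ and all }t\in\mathcal T_n .
\end{equation}
Since $M(U;[0,1])<\infty$, Lemma \ref{lem:app} in the appendix finishes the proof.\qed

\section{Finite energy drivers, proof of Theorem \ref{thm:CM}}

The upper bound comes from the identity used in \cite{FS}, combined with the Schwarz lemma. Start the flow at $iy$. Put $D=\log|\hat f_t'(iy)|$ and $E=\log(Y_t/y)$. Then $D\le E$ by Lemma \ref{lem:flow}(i), and $D+E=\int_0^t\dot G^2$ by \eqref{eq:der}. Differentiating $\log|Z_s|^2$ gives
\[
2E\le\log\frac{|Z_t|^2}{y^2}=\int_0^t\dot G\dot\beta\,ds-2D .
\]
Hence $2(D+E)\le\sqrt{D+E}\,\|U\|_t$, and so $2D\le D+E\le\frac14\|U\|_t^2$.

For optimality, fix $\alpha\in(0,\pi/4)$ and $y=1$. On $[0,1]$ prescribe $X_s=cs$, which determines $Y$ and a smooth $\beta$. Since $1\le Y_1\le\sqrt5$, we can choose $c$ so that $Z_1=2\sqrt{s_1}e^{i\alpha}$ for some $s_1>0$. Continue with $Z_s=2\sqrt{s_1+s-1}\,e^{i\alpha}$. This solves the reverse equation with $\dot\beta_s=2\cos\alpha/\sqrt{s_1+s-1}$. Let $U$ be the driver whose reversal at time $t$ is $\beta|_{[0,t]}$. As $t\to\infty$,
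\[
\log|\hat f_t'(i)|=\tfrac12\cos(2\alpha)\log t+O(1),\qquad\|U\|_t^2=4\cos^2\alpha\,\log t+O(1).
\]
The ratio tends to $\cos(2\alpha)/(8\cos^2\alpha)$, which tends to $\frac18$ as $\alpha\to0$. Scaling moves these examples to any fixed time interval.\qed

\section{A random spiral, proof of Theorem \ref{thm:sharp}}

Spirals without trace go back to \cite{MR}, and it is shown in \cite{LMR} that they occur for drivers asymptotic to $4\sqrt{1-t}$. We need an example whose derivative never exceeds that of $4\sqrt{1-t}$ in absolute value. We then place its singularity at a random time.

For large $w$ define
\[
s=\tfrac14\bigl(w^2+w+\tfrac32\bigr)e^{-2w},\qquad b(s)=(2w+1)e^{-w},\qquad\zeta_s=(w+i)e^{-w},
\]
and put $b(0)=0$. We have $ds/dw=-\frac12(1+w^2)e^{-2w}$. Direct computation gives
\[
\dot\zeta_s=b'(s)-\frac2{\zeta_s},\qquad\frac{s\,b'(s)^2}4=1-\frac{5(w^2+w+\frac12)}{4(1+w^2)^2}.
\]
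Since $s$ is exponentially small in $w$, there is $s_0\in(0,\frac12)$ such that
\begin{equation}\label{eq:b}
0<b'(s)\le2s^{-1/2}e^{-s},\qquad0<s\le s_0 .
\end{equation}

\begin{lemma}\label{lem:spiral}
Suppose that $U_\tau-U_{\tau-s}=\pm c\,b(s/c^2)$ for some $c,\tau>0$, a fixed sign and all small $s$. Then $U$ has no trace on $[0,\tau]$.
\end{lemma}

\begin{proof}
By scaling and reflection, take $c=1$ and the plus sign. Write $t=\tau-s$. As $\zeta$ solves the reverse equation, the point $z=\hat f_t(\zeta_s)$ does not depend on $s$. By \eqref{eq:der},
\[
\log\hat f_t'(\zeta_s)=\mathrm{const}+\int^w\frac{v-i}{v+i}\,dv=w-2i\log w+O(1).
\]
Thus $\im\zeta_s\,|\hat f_t'(\zeta_s)|$ is bounded below as $s\to0$. By Koebe's theorem, so is $\operatorname{dist}(z,\partial H_t)$.

Let $p_s=\hat f_t(i\sqrt s)$. In the coordinate $x=(\omega-\zeta_s)/(\omega-\bar\zeta_s)$, the function
\[
F_s(x)=\frac{\hat f_t(\omega)-z}{2i\im\zeta_s\,\hat f_t'(\zeta_s)}
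\]
is univalent in the unit disc, with $F_s(0)=0$ and $F_s'(0)=1$. Such functions satisfy Grunsky's bound $|\arg(F_s(x)/x)|\le\log\frac{1+|x|}{1-|x|}$, for the branch vanishing at $0$ \cite[Chapter 3]{Dur}. For $\omega=i\sqrt s$ we have $x\to1$ and $1-|x|\asymp1/w$. So a continuous branch of $\arg(p_s-z)$ is at most $-\log w+O(1)$. Therefore $p_s$ cannot converge to a point other than $z$.

Suppose that there is a trace $\gamma$. Then $\gamma_\tau\ne z$ by the distance bound. The hull $g_t(K_\tau\setminus K_t)-U_t$ has half-plane capacity $2s$ and lies in $[-4\sqrt s,4\sqrt s]\times(0,2\sqrt s]$. So its height is comparable to $\sqrt s$, and a highest point $\omega$ of it is at bounded hyperbolic distance from $i\sqrt s$. Moreover $\hat f_t(\omega)\in H_t\cap\partial H_\tau\subset\gamma[t,\tau]$, while $\gamma_t\notin H_t$. Koebe's theorems give
\[
|p_s-\hat f_t(\omega)|\le C\operatorname{dist}(\hat f_t(\omega),\partial H_t)\le C\diam\gamma[t,\tau].
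\]
Hence $p_s\to\gamma_\tau\neq z$, a contradiction.
\end{proof}

Let $\tau$ be uniform on $[\frac12,1]$, and put $u_t=b(s_0)-b((\tau-t)_+\wedge s_0)$ for $0\le t\le1$. By \eqref{eq:b}, $u$ has $1/2$-H\"older norm at most $4$.

\begin{lemma}\label{lem:LM}
With $C_0=2e^\pi$, every step function satisfies $\EE\cosh\int\varphi\,du\le C_0e^{|\varphi|_2^2}$.
\end{lemma}

\begin{proof}
Let $\psi$ be the $1$-periodic extension of $|\varphi|$, and put $F(t)=\int_0^\infty2s^{-1/2}e^{-s}\psi(t-s)\,ds$. By \eqref{eq:b}, $|\int\varphi\,du|\le F(\tau)$. The Fourier coefficients of $F$ and $\psi$ are related by $F_j=2\sqrt\pi(1+2\pi ij)^{-1/2}\psi_j$. So $j|F_j|^2\le2|\psi_j|^2$ for $j\ge1$.

The first Lebedev--Milin inequality \cite[Section 5.1]{Dur} states that, for real $F$,
\[
\log\int_0^1e^{F}\le F_0+\sum_{j\ge1}j|F_j|^2 .
\]
Here the right side is at most $2\sqrt\pi\psi_0+|\varphi|_2^2-\psi_0^2\le\pi+|\varphi|_2^2$. The density of $\tau$ is at most $2$.
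\end{proof}

Let $\xi\in\{0,\pm1\}$ be symmetric and independent of $\tau$, with $\PP(\xi\ne0)=p=1/(eC_0)$. Writing $x=|\varphi|_2^2$, we claim that
\begin{equation}\label{eq:one}
\EE\exp\Bigl(\xi\int\varphi\,du\Bigr)=1+p\,\EE\Bigl(\cosh\int\varphi\,du-1\Bigr)\le e^x .
\end{equation}
For $x\ge1$, Lemma \ref{lem:LM} bounds the middle term by $1+e^{x-1}\le e^x$. For $0<x<1$, apply the lemma to $\varphi/\sqrt x$ and use $\cosh(\sqrt x\,a)-1\le x(\cosh a-1)$. This gives the bound $1+x$.

Take independent copies $(\xi_k,u^k)$, $k\ge1$. On $[1-2^{1-k},1-2^{-k}]$ let $S$ have the increments of $2^{-k/2}\xi_ku^k(2^k\,\cdot)$ if $\xi_1=\dots=\xi_{k-1}=0$, and let $S$ be constant there otherwise. Successive conditioning, \eqref{eq:one} and Fatou's lemma give $\EE\exp\int\varphi\,dS\le e^{|\varphi|_2^2}$.

Almost surely $S$ consists of exactly one rescaled copy of $\pm u$ and is constant before and after it. So it has H\"older norm at most $4$, and by Lemma \ref{lem:spiral} it has no trace. For the last assertion take $V=\vartheta S$ and $W=(1-\vartheta)S$, with $\vartheta=\min(1,\sqrt{\kappa/2})$.\qed

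\section{Gaussian drivers, proof of Theorem \ref{thm:gauss}}

We interpolate $\sqrt8B$ linearly on more and more of the time axis. Each step postpones the swallowing of the points $1$ and $2$, and makes the curve travel between them in a shorter time.

For $x>0$ let $P_t(x)=g_t(x)-U_t$, and let $\tau_x$ be the time at which it hits $0$. For SLE$_8$ itself we write $T_x$ for this time. It has the law of $x^2/(16\Gamma_{1/4})$. We use that SLE$_8$ has a trace \cite{LSW}, and that $\gamma(T_x)=x$ almost surely \cite[Section 6]{RS}. For any driver and $x<x'$, the difference $P_t(x')-P_t(x)$ is positive and decreasing for $t<\tau_x$.

Fix $T$, to be chosen below. A \emph{scheme} of size $h$ consists of a family $\mathcal D$ of \emph{cells} $[kh,(k+1)h]\subset[0,T]$ and a finite set of \emph{nodes}, which includes $0$, $T$ and the endpoints of the cells. Its driver equals $\sqrt8B$ on the cells and at the nodes, and is linear in between. Then $\int\varphi\,dU=\sqrt8\int\Pi\varphi\,dB$ for an orthogonal projection $\Pi$, so the variance bound holds. We put $\tau_x=\infty$ if $x$ survives until $T$.

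The driver of a scheme has a trace, by Theorem \ref{thm:RS} and concatenation. A Lipschitz driver swallows no real point, so a finite $\tau_x$ lies in a cell, and $\tau_x$ is a stopping time for $B$. Conditioning at the left endpoint of each cell gives two facts.
\begin{enumerate}
\item[(a)] The law of $\tau_x$ has no atom in $[0,T]$, and $\gamma(\tau_x)=x$ almost surely on $\{\tau_x<\infty\}$.
\item[(b)] For $\vartheta>0$ there is $r=r(h,\vartheta,T)>0$ such that, outside an event of probability $\vartheta$, either $\tau_x=\infty$ or $[\tau_x,\tau_x+r]$ lies in a cell. This holds because the density of $\log T_x$ is bounded uniformly in $x$.
\end{enumerate}
Let $\mathcal D'$ be a family of cells of some size $h'$, contained in the cells of a scheme. Let $G(\mathcal D')$ be the event that $\tau_2<\infty$, that $[\tau_1,\tau_2]$ meets no cell of $\mathcal D'$, and that $\tau_x$ lies in a cell of $\mathcal D'$ for some rational $x>2$.

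\begin{lemma}\label{lem:smooth}
Form a new scheme with cells $\mathcal D'$. Its nodes are the old nodes, the endpoints of the new cells, and the points of $2^{-m}\mathbb Z$ in the old cells. Mark its quantities by $m$. Then for every $\delta>0$,
\[
\liminf_{m\to\infty}\PP(\tau_2^m<\infty,\ \tau_2^m-\tau_1^m\le\delta)\ge\PP(G(\mathcal D')).
\]
\end{lemma}

\begin{proof}
The new drivers converge uniformly to the old one. Hence $P^m_t(x)\to P_t(x)$ for $t<\tau_x$. Suppose that $\tau_x\in(a,b)$, with $x$ rational and $[a,b]\in\mathcal D'$. On $[a,b]$ all the drivers have the same Brownian increments, independent of the past. The resulting hitting time is monotone in the starting point and continuous in law. So it is almost surely continuous at $P_a(x)$, and $\tau_x^m\to\tau_x$. On $G(\mathcal D')$ it follows that $\tau_2^m<\infty$ for large $m$.

On the same event, the new drivers are Lipschitz in a fixed neighbourhood of $[\tau_1,\tau_2]$. So $\tau_1^m>\tau_2$ for large $m$. For $t<\tau_2$ we then have
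\[
P^m_{\tau_1^m}(2)\le P_t^m(2)-P_t^m(1)\le P^m_t(2)\to P_t(2).
\]
Letting $t\uparrow\tau_2$ gives $P^m_{\tau^m_1}(2)\to0$. Now apply (b), which is uniform in $m$, the strong Markov property at $\tau_1^m$, and the fact that $T_x\to0$ as $x\to0$.
\end{proof}

\begin{lemma}\label{lem:select}
Given $h$ and $\vartheta\in(0,1)$, there is $h'\le h/2$ with the following property. Every scheme of size $h$ admits a deterministic family $\mathcal D'$ of size $h'$ with
\[
\PP(G(\mathcal D'))\ge\PP(\tau_2<\infty,\ \tau_2-\tau_1\le h')-6\vartheta .
\]
\end{lemma}

\begin{proof}
Take $r$ from (b), and $N$ with $(1-\vartheta)^N<\vartheta$. Choose $0<x_1<\dots<x_{2N}$, and then $h'$ with $h/h'$ an integer, so that the following has probability at least $1-\vartheta$: the times $T_{x_i}$ are less than $r$ and differ pairwise by more than $h'$. These choices do not depend on the scheme.

Let $\tau_2<\infty$. By (a), no $x>2$ is swallowed at time $\tau_2$. Also $P_{\tau_2}(x)\le x-2$. So $P_{\tau_2}$ maps $(2,\infty)$ homeomorphically onto $(0,\infty)$, and each interval $(x_{2i-1},x_{2i})$ contains the image of a rational point. By the strong Markov property, outside an event of probability $2\vartheta$, these $N$ points are swallowed in $N$ different cells of size $h'$.

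Put each cell of size $h'$ inside the old cells into $\mathcal D'$ independently with probability $\vartheta$. All $N$ cells are missed with probability at most $\vartheta$. If $\tau_2-\tau_1\le h'$, then $[\tau_1,\tau_2]$ meets a chosen cell with probability at most $3\vartheta$. So the inequality holds on average over $\mathcal D'$, and hence for some $\mathcal D'$.
\end{proof}

Choose $h_1$, then a rational $x>2$, and then $T\in h_1\mathbb N$, so that $\PP(T_2<h_1<T_x<T)>3/4$. Start from the scheme with all cells of size $h_1$, whose driver is $\sqrt8B$. Let $\mathcal D_1$ consist of all cells but the first. Then $\PP(G(\mathcal D_1))>3/4$.

Put $\vartheta_j=2^{-j}/50$, and let $h_{j+1}$ be given by Lemma \ref{lem:select} for $(h_j,\vartheta_j)$. We alternate the two lemmas. Given $\mathcal D_j$, Lemma \ref{lem:smooth} with $\delta=h_{j+1}$ and a large $m=m_j$ produces a scheme with cells $\mathcal D_j$ and driver $U^j$, at a loss of at most $\vartheta_j$ in probability. Lemma \ref{lem:select} then produces $\mathcal D_{j+1}$. The total loss is at most $7\sum\vartheta_j=0.14$. So for each $j$, the event
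\[
E_j=\{\tau_2<\infty\text{ and }\tau_2-\tau_1\le h_{j+1}\text{ for the driver }U^j\}
\]
has probability greater than $3/5$. At each step $m_j$ may be taken as large as we please.

Let $\rho_t(z)$ be the conformal radius of $H_t$ at $z$. Let $\mathcal O_j$ be the set of drivers for which there are times $s_k<t_k$ and points $z_k\in H_{t_k}$, $k=1,2$, such that the four times lie within $2h_{j+1}$ of each other and
\[
|z_k-k|<\tfrac18,\qquad\rho_{t_k}(z_k)<\tfrac14\rho_{s_k}(z_k).
\]
The sets $\mathcal O_j$ are decreasing, and open in the uniform topology. On $E_j$ we have $U^j\in\mathcal O_j$ almost surely. Indeed, take $t_k=\tau_k$ and $s_k$ close to $t_k$. By (a), the nonempty set $H_{s_k}\cap\partial H_{t_k}\subset\gamma[s_k,t_k]$ is close to $k$. Take $z_k\in H_{t_k}$ sufficiently close to one of its points.

Let $\omega$ be the modulus of continuity of $\sqrt8B$ on $[0,T]$. For $l>j$ we have $\|U^l-U^j\|_\infty\le\omega(2^{-m_{j+1}})$. In the construction, take $m_{j+1}\ge j$ so large that, with probability at least $1/2$, the closed ball of this radius about $U^j$ lies in $\mathcal O_j$. Then $U^j$ converges uniformly to a centred Gaussian process $U$ with the required variance bound, and $\PP(U\in\bigcap_j\mathcal O_j)\ge1/2$.

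Suppose that a driver in $\mathcal O_j$ has a trace $\gamma$. By Koebe's theorem, the distance from $z_k$ to the boundary decreases strictly between times $s_k$ and $t_k$. This distance is less than $1/8$, so $\gamma[s_k,t_k]$ comes within $1/4$ of $k$. Hence $\gamma$ moves by at least $1/2$ in time at most $2h_{j+1}$. For a continuous curve this cannot hold for all $j$.\qed

\section{Proof of Corollary \ref{cor:F}}

We use the forward-backward decomposition of Lyons and Zheng \cite{LZ}. After composing with the projection of $\RR^d$ onto a large ball, we may assume that $F$ is globally Lipschitz. Recall that
\[
\tilde B_u=B_{T-u}-B_T+\int_0^u\frac{B_{T-v}}{T-v}\,dv
\]
is a Brownian motion in the filtration of $(B_{T-u})_u$. Fix $s>0$, and for $t\in[s,T]$ put
\[
N_t=\int_s^t\nabla F(r,B_r)\cdot dB_r,\qquad\tilde N_t=-\int_{T-t}^{T-s}\nabla F(T-u,B_{T-u})\cdot d\tilde B_u .
\]
For smooth $F$, average It\^o's formula in the two directions of time. The second-order terms cancel, leaving
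\[
U_t-U_s=\tfrac12(N_t+\tilde N_t)+\int_s^t\Bigl(\partial_rF(r,B_r)+\frac{\nabla F(r,B_r)\cdot B_r}{2r}\Bigr)dr .
\]
The identity extends to Lipschitz $F$ by mollification, because the first derivatives converge boundedly almost everywhere and $B_r$ has a density.

The last integral has finite energy on $[s,T]$. For a step function $\varphi$, both $\int\varphi\,dN$ and $\int\varphi\,d\tilde N$ are It\^o integrals with bracket at most $\kappa|\varphi|_2^2$. So $N$ and $\tilde N$ are $\kappa$-sub-Gaussian, and by Cauchy--Schwarz so is their average. By Theorem \ref{thm:main}, almost surely, for all rational $s\in(0,T)$, the driver $U_{s+\cdot}-U_s$ has a trace $\gamma^{(s)}$ which lies in $\HH$ at positive times.

For $t>s$ it follows that $\hat f_t(iy)\to\gamma_t:=\hat f_s(\gamma^{(s)}_{t-s})\in H_s$. So $\gamma$ is defined and continuous on $(0,T]$. By Lemma \ref{lem:flow}(ii) and (iii), $\gamma_t\to0$ as $t\to0$. By Theorem \ref{thm:RS}, $\gamma$ is the trace. It is simple because $\gamma_t\in H_s$ for $s<t$.\qed

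\section*{Appendix}

We pass from the grid estimate to the trace. The first half of the argument is a variant of the one in \cite{RS}.

\begin{lemma}\label{lem:app}
Let $U$ be continuous with $M(U;[0,1])<\infty$, and let $\epsilon,\delta\in(0,1)$. Assume \eqref{eq:loss}, with the notation \eqref{eq:grid}. Put $\theta=\min(\epsilon,\delta)/2$. Then $\sup_{t\le1}|\hat f'_t(iy)|=O(y^{\theta-1})$, and $U$ has a simple $\theta/3$-H\"older trace with $\gamma(0,1]\subset\HH$.
\end{lemma}

\begin{proof}
Throughout, $n$ is large. By \eqref{eq:chain}, $U$ oscillates by $O(\sqrt n\,y_n)$ on intervals of length $y_n^2$. The set $Q_n=\{z:|z|\le ny_n,\ \im z\ge y_{n+1}\}$ has hyperbolic diameter $O(\log n)$. So Lemma \ref{lem:flow}(iv) gives
\begin{equation}\label{eq:Q}
\Lambda^t_{r_n}(z)\ge\epsilon n/2,\qquad t\in\mathcal T_n,\ z\in Q_n .\tag{A.1}
\end{equation}

\emph{Derivative bound.} Let $y\in[y_{n+1},y_n]$, so that $y\ge e^{-n-1}$. If $t\le2r_n$, Lemma \ref{lem:flow} gives $y|\hat f_t'(iy)|\le Y_t\le3e^{-\delta n/2}$. Otherwise pick $t'\in\mathcal T_n$ with $0\le t-t'\le y_n^2$. By Lemma \ref{lem:flow}, $Z^t_{t-t'}(iy)\in Q_n$. By additivity and \eqref{eq:Q}, $\Lambda_t^t(iy)\ge\epsilon n/2$, and so $y|\hat f_t'(iy)|\le3e^{-\epsilon n/2}$. In both cases $y|\hat f'_t(iy)|=O(y^\theta)$.

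\emph{Trace.} Integrating in $y$ shows that $\hat f_t(iy)$ converges uniformly to a limit $\gamma_t$, with error $O(y^\theta)$. So Theorem \ref{thm:RS} applies. For small $t-s>0$ and $y=(t-s)^{1/3}$,
\[
|Z^t_{t-s}(iy)-iy|\le|U_t-U_s|+2(t-s)/y\le y/2 .
\]
Koebe's distortion theorem gives $|\hat f_t(iy)-\hat f_s(iy)|\le Cy|\hat f_s'(iy)|$. Hence $|\gamma_t-\gamma_s|=O((t-s)^{\theta/3})$.

\emph{No real point is swallowed.} Fix $s$ and a real $x\neq0$, say $x>0$. Suppose that the solution of $P_u=x-(U_u-U_s)+\int_s^u2/P$ first hits $0$ at a time $t\le1$. Pick $t'\in\mathcal T_n$ with $0<t-t'\le y_n^2$. Then $P_{t'}\le U_t-U_{t'}\le\rho:=ny_n/4$. By reflection, the map $\phi=Z^{t'}_{t'-s}$ extends univalently to the disc $\{|z-2\rho|<\rho\}$, and it is real on the real diameter. At $z=2\rho+i\rho/2\in Q_n$, distortion gives $\im\phi(z)\le C\rho|\phi'(z)|$. By Lemma \ref{lem:flow}(i), $\Lambda^{t'}_{t'-s}(z)$ is bounded independently of $n$. As $t'-s\ge r_n$, this contradicts \eqref{eq:Q}.

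\emph{Simplicity.} Let $s<t$, and let $\zeta$ be a limit point of the bounded family $Z^t_{t-s}(iy)$ as $y\to0$. The centred forward solutions started from these points at time $s$ end at $iy$ at time $t$. By the previous step and continuous dependence, $\zeta\notin\RR\setminus\{0\}$. So $\gamma_t=\hat f_s(\zeta)$ either lies in $H_s$ or equals $\gamma_s$. If $\gamma_t\notin H_s$, then $\gamma_t\notin H_{s'}$ for every $s'\in[s,t)$, and so $\gamma$ is constant on $[s,t]$. This is impossible, since capacity increases strictly. Hence $\gamma_t\in H_s$ whenever $s<t$.
\end{proof}

\end{document}
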